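\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\half}{\tfrac12}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title{The double quotient and the Gram determinant\\
of the two-boundary Temperley-Lieb algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of two theorems of de Gier and Nichols on the
two-boundary Temperley-Lieb algebra. The first says that each irreducible
representation factors through a double quotient whose parameter can be
read off from the centre. We deduce it from the fact that the last Murphy
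element, suitably scaled and added to its inverse, is central. The second
evaluates the Gram determinant of the module of dimension $2^N$. We factorise
the Gram matrix by orienting its curves, and reduce each factor to
determinants of Vandermonde type. Neither proof needs generic parameters.
\end{abstract}

\section{Introduction}

Loop models on a strip are governed by the Temperley-Lieb algebra \cite{TL}
and by its extensions with one \cite{MS} or two \cite{dGP} boundary
generators. The two-boundary Temperley-Lieb (2BTL) algebra has infinite
dimension, and its representation theory rests on two theorems of de Gier and
Nichols. By \cite[Theorem 4.1]{dGN}, every irreducible representation factors
through a `double quotient', or symplectic blob algebra \cite{MGP}, with a
parameter $b$ given explicitly by the action of a central element $Z_N$. In
\cite[Theorem 5.17]{dGN} the Gram determinant of the $2^N$ dimensional module
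$W^{(N)}(b)$ is evaluated, which locates the points where this module becomes
reducible. For later developments see \cite{KMP,CGJS,BDDMP}. In this paper we
reprove both theorems, starting from the definitions recalled in
Section~\ref{sec:defs}.

The original proof of the first theorem evaluates the $2N$ terms of $Z_N$
between two quasi-idempotents, in four separate cases. Daugherty and Ram
\cite{DR} later obtained the required expansion from a calculus of braid
diagrams. In Section~\ref{sec:centre} we work instead with a central element
$\Omega$ that has just two terms, and show that $Z_N=[N]\Omega$. The argument
propagates a single relation along the chain, treats both parities of $N$
together, and uses no result on Hecke algebras. Murphy elements in
Temperley-Lieb quotients were studied in \cite{HMR}, and an analogue of
$Z_N=[N]\Omega$ for the affine Temperley-Lieb algebra can be found in
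\cite[Appendix A.2]{BGJST}. The parameter of the double quotient is also
treated as a central element in \cite{CGJS,BDDMP}.

The only proof of the second theorem known to us is the original one. It
follows Di Francesco \cite{DiF} in constructing an orthogonal basis, and this
requires the Yang-Baxter and reflection equations, the action of all generators
on the new basis, and the spectrum of the Murphy elements. None of these is used
in Section~\ref{sec:gram}. There we orient the curves, in the manner of Baxter,
Kelland and Wu \cite{BKW}, so that the Gram matrix becomes a product of two
matrices going from half-diagrams to spins. A two-boundary map of this kind is
due to Stokman and Vlaar \cite{SV}, and the idea of reaching a Gram determinant
through such a map was used for the periodic algebra by Morin-Duchesne and
Saint-Aubin \cite{MDSA}. What we add is that, in the dual canonical basis of
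Frenkel and Khovanov \cite{FK}, the two-boundary matrices are block triangular,
with blocks given by an elementary determinant of Krattenthaler \cite{K}. The
facts we need about this basis and this determinant are proved below. In
Appendix~\ref{ap:norm} we convert the result to the normalisation of
\cite{dGN}, and so recover its prefactor exactly.

\section{Definitions}
\label{sec:defs}

\subsection{The algebra and its Murphy elements}

Let $N\ge2$. Fix $q\in\C\setminus\{0,\pm1\}$ and a logarithm of $q$, and write
\[
\{x\}=q^x-q^{-x},\qquad [x]=\{x\}/\{1\},\qquad C(x)=q^x+q^{-x}.
\]
Let $\omega_1,\omega_2\in\C$ be such that $a_i=\{\omega_i+1\}\neq0$, and put
$\delta=[2]$ and $s_i=\{\omega_i\}/a_i$.

\begin{defn}
The 2BTL algebra is generated over $\C$ by $e_0,\dots,e_N$, subject to
$e_0^2=s_1e_0$, $e_N^2=s_2e_N$, $e_ie_j=e_je_i$ for $|i-j|>1$, and
\[
e_i^2=\delta e_i,\qquad e_ie_{i\pm1}e_i=e_i\qquad(1\le i\le N-1).
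\]
We call $e_1,\dots,e_{N-1}$ the bulk generators. The anti-automorphism fixing
every $e_i$ is denoted by $*$.
\end{defn}

\begin{defn}
Let $F_{-2}=F_{-1}=1$ and $F_n=e_nF_{n-2}$ for $0\le n\le N$. The double
quotient with parameter $b$ is obtained by imposing
\[
F_NF_{N-1}F_N=bF_N,\qquad F_{N-1}F_NF_{N-1}=bF_{N-1}.
\]
Up to order, $F_N$ and $F_{N-1}$ are the elements $I_1$ and $I_2$ of \cite{dGN}.
\end{defn}

\begin{defn}
The Hecke generators and their inverses are
\[
g_0^{\pm1}=q^{\pm\omega_1}\mp a_1e_0,\qquad
g_i^{\pm1}=e_i-q^{\mp1}\quad(0<i<N),\qquad
g_N^{\pm1}=q^{\pm\omega_2}\mp a_2e_N .
\]
The Murphy elements $J_0,\dots,J_{N-1}$ and the element $Z_N$ are
\[
J_0=g_1^{-1}\cdots g_{N-1}^{-1}g_Ng_{N-1}\cdots g_1g_0,\qquad
J_n=g_nJ_{n-1}g_n,\qquad Z_N=\sum_{n=0}^{N-1}(J_n+J_n^{-1}).
\]
\end{defn}

To handle both parities of $N$ at once we set
\[
\eta=(-1)^N,\qquad \kappa_1=\omega_1+\half,\qquad\kappa_2=\eta(\omega_2+\half).
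\]
Thus $\kappa_1+\kappa_2$ is $\omega_1+\omega_2+1$ for even $N$ and
$\omega_1-\omega_2$ for odd $N$. Given $\theta\in\C$ we define
\begin{equation}
\label{eq:b}
\Delta(x)=\frac{C(x)-C(\theta)}{a_1a_2}
=\frac{[(x+\theta)/2][(x-\theta)/2]}{[\omega_1+1][\omega_2+1]},
\qquad b=\eta\,\Delta(\kappa_1+\kappa_2).
\end{equation}

\subsection{Half-diagrams and the Gram matrix}

Consider a strip bounded by two vertical walls and crossed by a horizontal axis
carrying the sites $1,\dots,N$.

\begin{defn}
A word $y$ of $N$ parentheses is drawn above the axis as a set of disjoint
\emph{links}. A matched pair gives an \emph{arc} $(i,j)$ with $i<j$. An
unmatched `$)$' is joined to the left wall and an unmatched `$($' to the right
wall. If the number of right links is odd, a horizontal line from wall to wall
is added on top. These $2^N$ half-diagrams form the basis of $W^{(N)}(b)$.
\end{defn}

The set $A$ of arcs is the \emph{pattern} of $y$, and the other $k=k(A)$ sites
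are \emph{free}. There are $k+1$ words with pattern $A$: for $0\le l\le k$, the
first $l$ free sites go to the left and the remaining $r=k-l$ to the right. An
arc joins sites of opposite parity, the $s$th free site has the parity of $s$,
and $k\equiv N \pmod 2$.

\begin{defn}
\label{defn:gram}
Draw $y$ above the axis and the mirror image of $y'$ below it. On each wall
label the endpoints $0,1,\dots$ going up from the axis and $-1,-2,\dots$ going
down. A curve from a wall to itself is odd or even according to the label of
its lower end. The entry $G_{y'y}$ of the Gram matrix is the product of
\begin{itemize}
\item $\delta$ for each closed loop;
\item $s_1$ or $s_2$ for each odd curve on the left or right wall, and $1$ for
each even curve;
\item $b^{H/2}$, where $H$ is the number of curves joining the two walls.
\end{itemize}
Here $H$ is even, because the right wall carries an even number of endpoints.
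\end{defn}

This is the bilinear form of \cite[Section 4.3]{dGN}. Parities are counted there
from the bottom of a product of two full diagrams. This gives the same result,
since the lower diagram has an even number of endpoints on each wall.

\section{Action of the centre}
\label{sec:centre}

In this section we prove the following form of \cite[Theorem 4.1]{dGN}.

\begin{thm}
\label{thm:centre}
The element $\Omega=q^{N-1}J_{N-1}+q^{1-N}J_{N-1}^{-1}$ is central, and
$Z_N=[N]\Omega$. If $I,I'$ are $F_N,F_{N-1}$ in either order, then
\begin{equation}
\label{eq:main}
\Omega I=C(\kappa_1+\kappa_2)\,I-\eta a_1a_2\,II'I .
\end{equation}
Every irreducible representation factors through a double quotient. Its
parameter $b$ is given by \eqref{eq:b}, where $C(\theta)$ is the scalar by
which $\Omega$ acts.
\end{thm}

\begin{remark}
In \cite{dGN} the parameter $q$ is generic, and $\theta$ is specified by
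$Z_N=[N][2\theta]/[\theta]$. This is equivalent to $\Omega=C(\theta)$ whenever
$[N]\ne0$. If $[N]=0$ then $Z_N$ vanishes, but Theorem~\ref{thm:centre} still
applies.
\end{remark}

\subsection{Adapted elements}

\begin{defn}
An invertible element $U$ is \emph{adapted} to a bulk generator $e_i$ if
$U+U^{-1}$ commutes with $e_i$ and $e_iUe_i=q^{-1}(U+U^{-1})e_i$.
\end{defn}

The second condition can be rewritten successively as
\begin{equation}
\label{eq:adapted}
g_iUe_i=q^{-1}U^{-1}e_i,\qquad g_i^{-1}U^{-1}e_i=qUe_i,\qquad
e_iU^{-1}e_i=q(U+U^{-1})e_i .
\end{equation}
Since $q^{\omega_i}\delta-a_i=q^{-1}C(\omega_i)$, the element $g_0$ is adapted
to $e_1$ and $g_N$ is adapted to $e_{N-1}$.

\begin{lemma}
\label{lemma:step}
Let $U$ be adapted to $e_i$, and let $V=qg_iUg_i$. Then
\begin{equation}
\label{eq:step}
V=q^{-1}U+U^{-1}e_i-e_iU,\qquad V+V^{-1}=q^{-1}U+qU^{-1}.
\end{equation}
If $U$ commutes with a bulk generator $f=e_{i\pm1}$, then $V$ is adapted to $f$.
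\end{lemma}

\begin{proof}
Expanding the last factor of $V$ and of $V^{-1}$ and using \eqref{eq:adapted},
we find
\[
V=U^{-1}e_i-g_iU,\qquad V^{-1}=Ue_i-g_i^{-1}U^{-1}.
\]
These give \eqref{eq:step}. Hence $f$ commutes with $V+V^{-1}$, and
\[
fVf=(q^{-1}\delta U+U^{-1}-U)f=(q^{-2}U+U^{-1})f=q^{-1}(V+V^{-1})f.\qedhere
\]
\end{proof}

Put $L_0=g_0$ and $L_n=qg_nL_{n-1}g_n$ for $1\le n\le N-1$. Then $L_n^*=L_n$,
and $L_n$ commutes with $e_j$ for $j\ge n+2$. By Lemma~\ref{lemma:step},
$L_{n-1}$ is adapted to $e_n$ for $1\le n\le N-1$, and $L_{N-1}+L_{N-1}^{-1}$
commutes with $e_N$.

\begin{lemma}
\label{lemma:L}
For $0\le n\le N-1$ the element $L_n$ commutes with $e_0,\dots,e_{n-1}$, and
\begin{equation}
\label{eq:LF}
L_n^{\pm1}F_{n-1}=\lambda_n^{\pm1}F_{n-1}\mp(-1)^na_1F_{n-1}F_nF_{n-1},
\end{equation}
where $\lambda_n=q^{\omega_1}$ for even $n$ and $\lambda_n=q^{-1-\omega_1}$ for
odd $n$.
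\end{lemma}

\begin{proof}
For $n=0$, \eqref{eq:LF} is the definition of $g_0$. For $n=1$ it follows from
\eqref{eq:step} and $g_0e_0=q^{-\omega_1}e_0$. For adjacent bulk generators,
expanding gives $g_i^{\pm1}g_j^{\pm1}e_i=-q^{\mp1}e_je_i$. Using this twice,
and the fact that $L_{n-2}$ commutes with $e_n$, we get for $n\ge2$
\begin{equation}
\label{eq:two}
L_n^{\pm1}e_{n-1}
=-q^{\pm1}g_n^{\pm1}g_{n-1}^{\pm1}e_nL_{n-2}^{\pm1}e_{n-1}
=e_{n-1}e_nL_{n-2}^{\pm1}e_{n-1}.
\end{equation}
Multiply on the right by $F_{n-3}$, which commutes with $e_{n-1}$ and $e_n$.
Then \eqref{eq:LF} for $n$ follows from \eqref{eq:LF} for $n-2$.

The element $L_ne_{n-1}$ is fixed by $*$, by \eqref{eq:LF} if $n=1$ and by
\eqref{eq:two} if $n\ge2$. So $L_n$ commutes with $e_{n-1}$. It commutes with
$e_0,\dots,e_{n-2}$ because $g_n$ and, by induction, $L_{n-1}$ do.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:centre}}

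Write $e=e_{N-1}$, $g=g_{N-1}$, $L=L_{N-1}$ and $M=L_{N-2}$. Then
$\Omega=X+X^{-1}$, where
\[
X=q^{N-1}J_{N-1}=g_NL=q\,g_NgMg .
\]

\medskip\noindent\emph{Centrality.}
By Lemma~\ref{lemma:L}, $X$ commutes with $e_0,\dots,e_{N-2}$. The elements
$g_N$ and $M$ commute, and both are adapted to $e$. So \eqref{eq:adapted} and
$ge=qe$ give
\begin{equation}
\label{eq:Xe}
Xe=q\,g_NM^{-1}e,\qquad X^{-1}e=(e-q)\,g_NM^{-1}e .
\end{equation}
Their sum is the first of the following identities. The second follows from
$g_N^{-1}e_N=q^{\omega_2}e_N$:
\begin{equation}
\label{eq:Oe}
\Omega e=e\,g_NM^{-1}e,\qquad
\Omega e_N=q^{\omega_2}(L+L^{-1})e_N-a_2e_NLe_N .
\end{equation}
Both right hand sides are fixed by $*$. So is $\Omega$: as $g_N+g_N^{-1}$ is a
scalar and $L+L^{-1}$ commutes with $g_N$, we have
$\Omega-\Omega^*=[g_N,L]-[g_N^{-1},L^{-1}]=0$. Hence $\Omega$ also commutes
with $e$ and $e_N$, and is central.

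\medskip\noindent\emph{The identity $Z_N=[N]\Omega$.}
By \eqref{eq:Xe} we have $eX^{-1}e=q^{-1}\Omega e$, so $X^{-1}$ is adapted to
$e$. We can therefore apply Lemma~\ref{lemma:step} from right to left. The
elements $Y_n=q^{-n}J_n^{-1}$ satisfy $Y_{N-1}=X^{-1}$ and
$Y_{n-1}=qg_nY_ng_n$. By downward induction on $n\ge1$, $Y_n$ commutes with
$e_0,\dots,e_{n-1}$ and is adapted to $e_n$. Setting $t_n=Y_n+Y_n^{-1}$, we
obtain $t_{n-1}=q^{-1}Y_n+qY_n^{-1}$, and so
\[
[n+1]t_n-[n]t_{n-1}=q^nY_n+q^{-n}Y_n^{-1}=J_n+J_n^{-1}.
\]
Since $t_0=J_0+J_0^{-1}$, the sum $Z_N$ telescopes to $[N]t_{N-1}=[N]\Omega$.

\medskip\noindent\emph{The identity \eqref{eq:main}.}
Let $\lambda=\lambda_{N-2}$ and $\lambda'=\lambda_{N-1}=(q\lambda)^{-1}$.
Multiply the two identities \eqref{eq:Oe} on the right by $F_{N-3}$ and
$F_{N-2}$ respectively. In the first, expand $g_N$ and use
$eM^{-1}e=q(M+M^{-1})e$. Then \eqref{eq:LF} gives
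\begin{align*}
\Omega F_{N-1}&=\bigl(q^{1+\omega_2}(\lambda+\lambda^{-1})-a_2\lambda^{-1}\bigr)F_{N-1}
-\eta a_1a_2F_{N-1}F_NF_{N-1},\\
\Omega F_N&=\bigl(q^{\omega_2}(\lambda'+\lambda'^{-1})-a_2s_2\lambda'\bigr)F_N
-\eta a_1a_2F_NF_{N-1}F_N .
\end{align*}
Both coefficients in brackets equal
$q^{1+\omega_2}\lambda+q^{-1-\omega_2}\lambda^{-1}=C(\kappa_1+\kappa_2)$.

\medskip\noindent\emph{Irreducible representations.}
Every endomorphism of a simple module over a $\C$-algebra of countable
dimension is a scalar (Dixmier's form of Schur's lemma \cite{Dix}). Thus
$\Omega$ acts by a scalar, and any scalar can be written as $C(\theta)$. Now
\eqref{eq:main} reads $II'I=bI$. \qed

\section{The Gram determinant}
\label{sec:gram}

This section is independent of Section~\ref{sec:centre}. The index $n$ now runs
over $1-N,3-N,\dots,N-1$. Let
\[
M_N(n)=\sum_{0\le m<(N-|n|)/2}\binom Nm
\]
be the number of words in which `$($' outnumbers `$)$' by more than $|n|$.

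\begin{thm}
\label{thm:gram}
With $b$ as in \eqref{eq:b}, we have
\begin{equation}
\label{eq:det}
\det G=\prod_n\bigl(\Delta(n+\omega_1+\omega_2)\,
\Delta(n+\omega_1-\omega_2)\bigr)^{M_N(n)} .
\end{equation}
In the normalisation of \cite{dGN}, which requires $[\omega_1]\ne0$, the Gram
matrix $\widetilde G$ has
\begin{equation}
\label{eq:det2}
\det\widetilde G=\alpha_N\prod_n\prod_{\epsilon_2,\epsilon_3=\pm1}
[(n+\omega_1+\epsilon_2\omega_2+\epsilon_3\theta)/2]^{M_N(n)},
\end{equation}
where $\alpha_N=([\omega_1][\omega_2+1])^{-2\sum_nM_N(n)}$.
\end{thm}

Grouping $n$ with $-n$ in \eqref{eq:det2} gives the formulas for even and odd
$N$ in \cite[Theorem 5.17]{dGN}.

\subsection{Factorisation of the Gram matrix}

\begin{defn}
Let $\xi_i$ and $\zeta_i$ be numbers depending only on the parity of $i$. To a
word $y$ with pattern $A$ we attach the function
\begin{equation}
\label{eq:phi}
\phi_y=\Pi_A\prod_{i\text{ left}}\{x_i+\xi_i\}\prod_{i\text{ right}}\{x_i+\zeta_i\},
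\qquad \Pi_A=\prod_{(i,j)\in A}\{x_i-x_j+\half\}.
\end{equation}
For $\tau\in\{\pm1\}^N$ let $\Phi_{\tau y}$ be the coefficient of
$q^{\tau_1x_1+\dots+\tau_Nx_N}$ in $\phi_y$. We write $\Phi^\pm$ for the square
matrix $\Phi$ obtained from
\[
\xi_i=-\tfrac14-\half(-1)^i\kappa_1,\qquad
\zeta_i=\zeta_i^\pm=\tfrac14-\half(-1)^i\kappa_2\pm\half\theta .
\]
\end{defn}

\begin{prop}
\label{prop:factor}
We have $G=D^-(\Phi^-)^TS\,\Phi^+D^+$, where $S$ and $D^\pm$ are diagonal and
$\det S=1$. If $y$ has $l$ left links and $r$ right links, then
$D_y^+D_y^-=a_1^{-l}(\eta a_2)^{-r}$ for even $r$, with an additional factor
$b$ for odd $r$.
\end{prop}

\begin{proof}
Draw the curves of Definition~\ref{defn:gram} smoothly, at right angles to the
axis and the walls. Direct them upwards at odd sites and downwards at even
sites. On the left wall they then start at odd labels and finish at even ones.
On the right wall the same holds for odd $N$, and the reverse for even $N$. The
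two labels of an added horizontal line have sum congruent to $N$ modulo $2$, so
this line can be directed by the same rule.

Define the \emph{exponent} $u$ of a curve or link to be its total clockwise
turning divided by $2\pi$, plus $\kappa_1/2$ for each end on the left wall,
plus $(\kappa_2+\theta)/2$ if it finishes on the right wall, plus
$(\kappa_2-\theta)/2$ if it starts there. A simple closed curve makes one full
turn, a simple curve from a wall to itself makes half a turn, and one joining
the two walls has total turning zero. The half turn of an odd curve contributes
$-1/2$ on the left and $-\eta/2$ on the right, and that of an even curve has
the opposite sign. The exponents are therefore:
\[
\begin{array}{c|c|c|c}
\text{closed}&\text{left: odd, even}&\text{right: odd, even}&\text{joining the walls}\\\hline
\pm1&\omega_1,\ \ \omega_1+1&\eta\omega_2,\ \ \eta(\omega_2+1)&(\kappa_1+\kappa_2\pm\theta)/2
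\end{array}
\]
In the last column the signs alternate from one curve to the next, since
consecutive curves of this kind are separated on a wall by an even number of
endpoints.

Choose $\rho_1,\rho_2$ with $\rho_1^2=1/a_1$ and $\rho_2^2=\eta/a_2$. Give a
closed curve the weight $C(u)$, an open curve the weight $\{u\}$, and each
endpoint on the left or right wall the weight $\rho_1$ or $\rho_2$. By the
table and \eqref{eq:b}, the product of all these weights is $G_{y'y}$. We put
the endpoint weights and the added line of the upper half into $D^+_y$, and
those of the lower half into $D^-_{y'}$. Added lines above and below the axis
have opposite directions, so $D_y^+D_y^-$ has the stated value.

Any remaining curve consists of $m$ links, say. It passes through $m$ sites if
it is closed and through $m-1$ if it is open. In both cases its weight is
\[
\sum_{\sigma=\pm1}\ \prod_{\text{sites}}\sigma\ \prod_{\text{links}}\sigma q^{\sigma u(\text{link})}.
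\]
Set $\tau_i=(-1)^{i+1}\sigma$ at each site $i$ of the curve. Choosing $\sigma$
for every curve amounts to choosing a $\tau$ with opposite values at the two
ends of each arc of $y$ and of $y'$. For a link whose leftmost site is $i$, the
turning contributes $\half$, $-\tfrac14$ or $\tfrac14$ to $(-1)^{i+1}u$,
according as it is an arc, a left link or a right link. Hence $(-1)^{i+1}u$
equals $\half$, $\xi_i$ or $\zeta_i^\pm$ respectively, with $+$ above the axis
and $-$ below it. So $\sigma q^{\sigma u}$ is $(-1)^{i+1}$ times the
coefficient selected by $\tau$ in the corresponding factor of \eqref{eq:phi}.

The product of these signs $(-1)^{i+1}$ depends only on the word. We absorb it
into both $D^+$ and $D^-$, which leaves $D^+D^-$ unchanged. The sites
contribute $S_\tau=\prod_i(-1)^{i+1}\tau_i$, and $\det S=(-1)^{2^{N-1}}=1$.
\end{proof}

\subsection{The determinant of a factor}

The next lemma is a form of \cite[Lemma 3]{K}.

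\begin{lemma}
\label{lemma:K}
The coefficient matrix of the polynomials
\[
p_l(z)=\prod_{s=1}^{l}(z-u_s)\prod_{s=l+1}^k(z-v_s),\qquad 0\le l\le k,
\]
has determinant $\pm\prod_{1\le i\le j\le k}(u_i-v_j)$, with a sign depending
only on $k$.
\end{lemma}

\begin{proof}
The polynomial $p_0$ is monic of degree $k$. For $1\le l\le k$ we have
\[
p_{l-1}-p_l=(u_l-v_l)\prod_{s<l}(z-u_s)\prod_{s>l}(z-v_s).
\]
Without the factors $u_l-v_l$, these are the polynomials of the lemma for
$u_1,\dots,u_{k-1}$ and $v_2,\dots,v_k$. The result follows by induction on $k$.
\end{proof}

\begin{prop}
\label{prop:phi}
With a sign independent of $q$, $\xi$ and $\zeta$, we have
\[
\det\Phi=\pm\prod_A\ \prod_{1\le i\le j\le k(A)}\{\zeta_j-\xi_i+\half(j-i)\}.
\]
\end{prop}

\begin{proof}
Consider the functions
\[
P_y=\Pi_A\prod_{i\text{ left}}q^{-x_i}\prod_{i\text{ right}}q^{x_i}.
\]
The lexicographically highest monomial of $P_y$ has $\tau_i=1$ exactly where
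$y$ has `$($', and its coefficient is $q^{|A|/2}$. So the $P_y$ form a basis,
and using them in place of the monomials changes $\det\Phi$ only by a sign and
a fixed power of $q$.

Write $\phi_y=\Pi_Af$, where $f$ involves only the free sites $i_1<\dots<i_k$.
Expand $f$ in the analogous basis $P_w$ for these $k$ sites. Then
$\Pi_AP_w=P_{y'}$, where $y'$ arises by writing $w$ on the free sites of $A$.
If $w$ has no arc then $y'$ has pattern $A$, and otherwise it has a strictly
larger pattern. In the basis $P$ the matrix is thus block triangular. It has
one diagonal block for each $A$, formed by the coefficients of the $k+1$ words
$w$ without arcs.

To extract these coefficients substitute $x_{i_s}=x+s/2$. If $w$ has an arc
then it has an arc between neighbours, and $P_w$ vanishes. The other $P_w$
become fixed powers of $q$ times $q^{kx},q^{(k-2)x},\dots,q^{-kx}$. Put
$\alpha_s=\xi_s+s/2$, $\gamma_s=\zeta_s+s/2$ and $z=q^{2x}$. Since
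$i_s\equiv s\pmod2$, for the word with $l$ left links $f$ becomes
\[
\prod_{s\le l}\{x+\alpha_s\}\prod_{s>l}\{x+\gamma_s\}
=q^{-kx}\prod_{s\le l}q^{\alpha_s}(z-q^{-2\alpha_s})
\prod_{s>l}q^{\gamma_s}(z-q^{-2\gamma_s}).
\]
By Lemma~\ref{lemma:K}, the coefficients of these $k+1$ functions have
determinant
\[
\pm\prod_{i\le j}q^{\alpha_i+\gamma_j}(q^{-2\alpha_i}-q^{-2\gamma_j})
=\pm\prod_{i\le j}\{\gamma_j-\alpha_i\}.
\]

This proves the formula up to a factor $q^c$, where $c$ depends only on $N$.
Replacing $q$ by $q^{-1}$ exchanges the rows $\tau$ and $-\tau$ of $\Phi$ and
multiplies its columns by signs. It changes the stated product by at most a
sign. As this product is not identically zero, $c=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gram}}

Among the words with pattern $A$, both $l$ and $r$ sum to $k(k+1)/2$, which is
the number of pairs $i\le j$, and $r$ is odd $\lceil k/2\rceil$ times. By
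Propositions~\ref{prop:factor} and~\ref{prop:phi},
\begin{equation}
\label{eq:raw}
\det G=\prod_A\Bigl(b^{\lceil k/2\rceil}\prod_{1\le i\le j\le k}
\eta\,\Delta\bigl(j-i+1+(-1)^i\kappa_1-(-1)^j\kappa_2\bigr)\Bigr).
\end{equation}
It remains to collect equal factors. Fix $A$, and write
\[
i=2\mu-\half(1-\epsilon_1),\qquad k+1-j=2\nu-\half(1-\epsilon_2),
\]
with integers $\mu,\nu\ge1$ and signs $\epsilon_1,\epsilon_2$. The argument of
$\Delta$ becomes $n+\epsilon_1\omega_1+\epsilon_2\omega_2$, where
$n=k+3-2\mu-2\nu$, and the condition $i\le j$ becomes
$n\ge1+\half(\epsilon_1+\epsilon_2)$. Each such triple
$(n,\epsilon_1,\epsilon_2)$ with $n<k$ occurs $(k+1-n)/2$ times. The power of
$b$ supplies, with multiplicity given by the same formula, the further triple
$(1,+,+)$ for even $N$ and $(0,+,-)$ for odd $N$. So all four pairs of signs
occur for $n>0$, while $(-,-)$ and $(+,-)$ occur for $n=0$. The function
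$\Delta$ is even and the factors $\eta$ cancel in pairs. Hence $A$ contributes
\[
\prod_{|n|<k}\bigl(\Delta(n+\omega_1+\omega_2)\,
\Delta(n+\omega_1-\omega_2)\bigr)^{(k+1-|n|)/2}.
\]
The exponent is the number of words with pattern $A$ for which $r-l>|n|$, and
its sum over $A$ is $M_N(n)$. This proves \eqref{eq:det}. Formula
\eqref{eq:det2} follows from the change of normalisation in
Lemma~\ref{lemma:norm}, because $s_1[\omega_1+1]=[\omega_1]$. \qed

\begin{example}
For $N=2$ only the empty pattern contributes to \eqref{eq:raw}. It gives one
factor $b$, and the pairs $(i,j)=(1,1),(2,2),(1,2)$ give the other three
factors of
\[
\det G=b\,(b-s_1)(b-s_2)(b-s_1-s_2+\delta s_1s_2).
\]
This agrees with the direct computation in \cite[Section 4.3]{dGN}.
\end{example}

\appendix
\section{Comparison of normalisations}
\label{ap:norm}

A generator acts on a half-diagram as follows. A bulk generator $e_i$ joins the
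links at sites $i$ and $i+1$ and creates a new arc $(i,i+1)$. The generator
$e_0$ or $e_N$ continues the link at site $1$ or $N$ to the adjacent wall, and
creates a new link from that site to that wall. Loops, curves from a wall to
itself and pairs of horizontal lines are then replaced by their weights.

In \cite[Section 5.1]{dGN} basis vectors are labelled by paths
$p=(h_0,\dots,h_N)$ with $h_0=0$ and steps $\pm1$. Each path is built from
$(0,-1,0,-1,\dots)$ by adding tiles, where a tile at $i$ moves $h_i$ two units
further from its initial value. Start from the word consisting only of `$)$',
apply $e_i$ whenever a tile is added at $i$, and call the result $v_p$. The
form is scaled so that the starting vector has norm $1$, that is, it is divided
by $s_1^{\lceil N/2\rceil}$. The Gram matrix of the $v_p$ is $\widetilde G$.

\begin{lemma}
\label{lemma:norm}
We have $\det\widetilde G=s_1^{-2\sum_nM_N(n)}\det G$.
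\end{lemma}

\begin{proof}
Put $\bar h_i=|h_i+\half|-\half$. Let $y_p$ be the word with `$($' at site $i$
if $\bar h_i>\bar h_{i-1}$, and `$)$' otherwise. This is a bijection from paths
to words, and the left links correspond to the steps with
$\bar h_{i-1}=\bar h_i=0$.

A tile at $N$ turns the final `$)$' into `$($'. A tile at $i<N$ produces `$()$'
at sites $i,i+1$, either from `$)($' with the `$)$' matched or from two left
links. In every case $e_i$ makes the same change. Its coefficient is $1$,
except that joining two left links gives $s_1$ when $i$ is even. The exception
is the tile that moves $h_i$ from $0$ to $-2$. Hence $v_p=s_1^{m(p)}y_p$, where
$m(p)$ counts the even $i<N$ with $h_i<0$.

It follows that $\det\widetilde G=s_1^{-d}\det G$, where
\[
d=\sum_p\bigl(\lceil N/2\rceil-2m(p)\bigr)
=\sum_{i=0}^{N-1}\#\{p:h_i=0\}=\sum_p|h_N|=2\sum_nM_N(n).
\]
The second equality uses the symmetry $h\mapsto-h$. The third holds because
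$\sum_p(|h_{i+1}|-|h_i|)=\#\{p:h_i=0\}$. For the last, $M_N(n)$ counts the
paths with $h_N>|n|$, and a path with $h_N>0$ is counted for exactly $h_N$
values of $n$.
\end{proof}

\begin{remark}
The orthogonal basis ${\bf B}_1$ of \cite{dGN} is obtained by subtracting a
scalar from each generator used in $v_p$. As noted there, this does not change
the Gram determinant. Indeed $\bar h_j$ counts the arcs and right links that
pass over the gap to the right of site $j$, and $e_i$ cannot increase this
number for $j\neq i$. So a generator raises the number of tiles,
$\sum_j\lceil\bar h_j/2\rceil$, by at most one, and the change of basis is
unitriangular.
\end{remark}

\end{document}
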